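\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}
\renewcommand{\a}{\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{L\'evy processes in a quadrant with arbitrary oblique reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a process in the quadrant which is driven by two independent spectrally-positive L\'evy processes and is reflected in a constant direction on each axis. We show that it exists, is unique in law and depends continuously on its data for all directions of reflection, including those for which the Skorokhod problem has several solutions or none. One extra assumption is needed: if both directions point away from the origin, then one input must have unbounded variation. This extends the Varadhan--Williams theorem for the quadrant from Brownian to L\'evy input. It also gives the heavy-traffic limit of two coupled processors with finite-variance or power-tailed service times, however strongly the servers cooperate. For stable input we determine exactly when the origin is reached. The proof turns the Wiener--Hopf method of Boxma and Ivanovs into a uniqueness argument.
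\end{abstract}

\section{Introduction}

Two servers which affect each other while idle give rise to a process in the quadrant with oblique reflection. If the interaction is weak, this process is a continuous functional of the input, and its existence, its uniqueness and its limit theorems all follow from that fact. If the interaction is strong, no such functional is available. For Brownian input the resulting difficulties were overcome by Varadhan and Williams \cite{VW}. The present paper does the same for input with jumps.

Let $X_1(t)$ and $X_2(t)$ be independent spectrally-positive L\'evy processes, that is, they have no negative jumps and are not subordinators. Let $r_1,r_2$ be any real numbers. We look for a process $W=(W_1,W_2)$ in $S=[0,\infty)^2$ such that
\begin{equation}\label{eq:model}
\begin{aligned}
W_1(t)&=W_1(0)+X_1(t)+L_1(t)-r_1L_2(t),\\
W_2(t)&=W_2(0)+X_2(t)+L_2(t)-r_2L_1(t),
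\end{aligned}
\end{equation}
where $L_i$ is continuous, nondecreasing, starts at $0$ and grows only when $W_i=0$. In vector form $W=W(0)+X+RL$, and the columns $R^1=(1,-r_2)$ and $R^2=(-r_1,1)$ of $R$ are the directions of reflection. Throughout, $\{i,j\}=\{1,2\}$ and $|x|=|x_1|+|x_2|$.

\subsection{Interpretations}

Suppose that $X_i(t)$ is a compound Poisson process (CPP) minus $c_it$. Then $W_i$ is the workload of a server who works at speed $c_i$ while both queues are busy, and at speed $c_i+r_ic_j$ while the other queue is empty. For $r_1,r_2>0$ this is the coupled processor model of \cite{FI,CB}. The case $r_1,r_2>0$, $r_1r_2=1$ corresponds to generalized processor sharing, and we call it \emph{conservative}. The case $r_1r_2>1$ arises when capacity is lost by serving two classes in parallel, see \cite{AB}. A negative $r_i$ means that an idle server $j$ hinders server $i$ or sends work to it.

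For $|r_1r_2|<1$ the system \eqref{eq:model} has exactly one solution for each input path \cite{HR,DI,Kella}. Beyond the critical value $|r_1r_2|=1$, for which see \cite{Ram,BB2}, there are two different obstacles. If some $r_i$ is negative, then solutions exist but need not be unique \cite{BK}, and pathwise uniqueness can fail even for Brownian input \cite{BB1}. If $r_1,r_2>0$ and $r_1r_2\geq1$, then there is no solution starting at the origin, because \eqref{eq:model} would give $0\leq W_1+r_1W_2\leq X_1+r_1X_2$. The queueing system still makes sense in this case, but it obeys \eqref{eq:model} only while it is not empty.

\subsection{The reflected process}

The last observation suggests the following notion of a weak solution.

\begin{definition}\label{def}
Let $X$ be a L\'evy process with respect to a filtration satisfying the usual conditions. An adapted c\`adl\`ag process $W$ in $S$ is a \emph{solution} if $Z=W-X$ is continuous and the following holds a.s.
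\begin{itemize}
\item[(a)] If $r_1\wedge r_2\leq0$, then \eqref{eq:model} holds for all $t\geq 0$ with adapted $L_1,L_2$.
\item[(b)] If $r_1,r_2>0$, then $\D Z=R\,\D L$ on the set $O=\{t\geq0:W(t-)\neq0\}$, where $\D L_i$ is a locally finite measure on $O$ carried by $\{W_i=0\}$. If $X_1$ or $X_2$ has a Gaussian part, we also require that $W$ spends zero time at the origin.
\end{itemize}
\end{definition}

Here $W(0-)=W(0)$. The set $O$ is open in $[0,\infty)$, since $W$ jumps only upwards. On $O$ we have $\D L_i=\1{W_i=0}\D Z_i$, so these measures are adapted and have no atoms. When $r_1,r_2>0$ and $r_1r_2<1$, the classical solution of \eqref{eq:model} satisfies (b); the last requirement follows from the occupation density formula.

Our main result, Theorem~\ref{thm:main}, states that a solution always exists, and that it is unique in law and continuous in the data under the assumption
\begin{equation}\label{eq:U}
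r_1\vee r_2\geq0,\quad\text{or at least one of $X_1,X_2$ has unbounded variation.}
\end{equation}
No moment or regularity conditions are imposed on the L\'evy measures. Assumption \eqref{eq:U} cannot be omitted: for $X_1(t)=X_2(t)=-t$ and $r_1=r_2=-2$, both $(t,0)$ and $(0,t)$ are solutions.

The key idea is due to Boxma and Ivanovs \cite{BI}, who built on \cite{CB}. They parametrize the zeros of the kernel of a functional equation by the inverse Laplace exponents of $X_1$ and $X_2$. The coefficients of the equation then become exponents of differences of subordinators, to which the Wiener--Hopf factorization applies. In this way they find the stationary distribution for $r_1,r_2\geq0$, $r_1r_2<1$, where the process is known to be well defined; see also \cite{IB}. We apply the idea to the resolvent of an arbitrary solution. This requires a functional equation which survives when the $L_i$ are infinite, and factorizations for either sign of $r_i$. Liouville's theorem then leaves room for only one resolvent.

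\subsection{Related literature and motivation}

The Brownian theory in a wedge is well developed. Varadhan and Williams \cite{VW} proved that a submartingale problem is well posed and found when the corner is reached, and drift was added in \cite{LLR}. For $r_1,r_2>0$, $r_1r_2\geq1$ their process is not a semimartingale \cite{W85}. In the remaining, so-called completely-$\mathcal S$, case uniqueness in law and an invariance principle are available in every dimension \cite{TW,W98}. Green's functions were obtained by boundary value methods in \cite{Fr}.

Limit theorems for $r_1,r_2>0$, $r_1r_2>1$ are recent. Atar and Budhiraja \cite{AB} proved a diffusion limit for nearest-neighbour walks, which covers queue lengths of coupled processors with exponential service times. Section~\ref{sec:ht} treats workloads with general service times, including those of infinite variance.

Much less is known for processes with jumps. Fomichov, Franceschi and Ivanovs \cite{FFI} consider $r_1,r_2<0$, $r_1r_2>1$ and point out that non-uniqueness makes the very definition of the model problematic. They therefore work with Brownian input, possibly with a CPP added, or with input having a component that does not become negative at once. A spectrally-positive process always does become negative at once. For positive coefficients, Baker and Chatterjee \cite{BC} construct minimal solutions on a maximal time interval. Semimartingale reflected stable processes are the subject of the thesis \cite{Wh}, which we have not been able to consult. We claim no novelty for existence in the completely-$\mathcal S$ case, which follows the pattern of \cite{BK,W98}. To our knowledge, existence for $r_1,r_2>0$, $r_1r_2>1$, as well as uniqueness in law and convergence for $|r_1r_2|>1$, have been open for general spectrally-positive input. Our method is limited to two independent inputs with one-sided jumps.

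\subsection{Organization of the paper}

Section~\ref{sec:facts} collects facts from fluctuation theory, and Section~\ref{sec:factors} uses them to factorize the two boundary coefficients. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:special} deals with heavy traffic and with stable input.

\section{Basic facts}\label{sec:facts}

The letters $c,C$ denote positive constants which may change from line to line. We write
\[
\phi_i(\a)=\log\e e^{-\a X_i(1)}=b_i\a+\tfrac12\sigma_i^2\a^2+\int_0^\infty(e^{-\a y}-1+\a y\1{y<1})\Pi_i(\D y),
\]
and we let $\A$ be the generator of $X$, so that $\A e^{-\a\cdot x}=(\phi_1(\a_1)+\phi_2(\a_2))e^{-\a\cdot x}$.

A \emph{Bernstein function} is the Laplace exponent $g(z)=g(0)+bz+\int_0^\infty(1-e^{-zy})m(\D y)$ of a possibly killed subordinator. For $\Re z\geq0$ it satisfies
\begin{equation}\label{eq:bern}
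g(\Re z)\leq\Re g(z)\leq|g(z)|\leq4g(|z|)\leq C(1+|z|).
\end{equation}
The right inverse $\Phi_i$ of $\phi_i$ is an unbounded Bernstein function, associated with the downward passage times of $X_i$, and $\phi_i(\Phi_i(u))=u$ for $\Re u>0$. Moreover, $\Phi_i(u)=o(u)$ as $u\to\infty$ exactly when $X_i$ has unbounded variation, see \cite{Kyp}. For $s>0$ the function
\begin{equation}\label{eq:kappa}
\kappa_{i,s}(z)=\frac{z}{\Phi_i(s+z)-\Phi_i(s)}
\end{equation}
is Bernstein as well, and $\kappa_{i,s}(0)>0$. Indeed, integration by parts shows that $h(\a)=(\phi_i(\Phi_i(s)+\a)-s)/\a$ is Bernstein with $h(0)=\phi_i'(\Phi_i(s))>0$, and $\kappa_{i,s}(z)=h(\Phi_i(s+z)-\Phi_i(s))$. Up to an exponential change of measure, \eqref{eq:kappa} describes the subordinators used in \cite{BI}.

\begin{lemma}\label{lem:WH}
Let $g_1,g_2$ be Bernstein functions with $p=g_1(0)+g_2(0)>0$. There are Bernstein functions $k_1,k_2$ with $k_i(0)=\sqrt p$ such that
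\[
g_1(z)+g_2(-z)=k_1(z)k_2(-z)\quad(z\in\ii\R),\qquad k_i(z)\leq C(1+g_i(z))\quad(z\geq0).
\]
\end{lemma}

\begin{proof}
Take independent subordinators $Y_i$ with exponents $g_i-g_i(0)$ and an independent exponential time $e_p$ of rate $p$. Put $M_i=\sup_{t\leq e_p}(Y_i(t)-Y_j(t))$ and $k_i(z)=\sqrt p/\e e^{-zM_i}$. Then $k_i$ is a ladder height exponent, and the identity is the Wiener--Hopf factorization of $Y_1-Y_2$, see \cite[Thm.~6.16]{Kyp}. Since $M_i\leq Y_i(e_p)$, we have $\e e^{-zM_i}\geq p/(p+g_i(z))$ for $z\geq0$.
\end{proof}

\begin{lemma}\label{lem:Im}
We have $\Im\Phi_i(s+\ii\theta)>0$ for $s,\theta>0$. Moreover, $\Im\Phi_i(s+\ii\theta)\geq c\sqrt\theta$ for $\theta\geq1$, uniformly for $s$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Drop the index and write $\Phi(s+\ii\theta)=\xi+\ii\eta$ and $\xi_0=\Phi(s)$, so that $\xi\geq\xi_0$. On the half-plane $\Re\a\geq\xi_0$ we have $|\phi''(\a)|\leq B:=\phi''(\xi_0)$. Taylor's formula gives
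\[
|s+\ii\theta-\phi(\xi)-\ii\eta\phi'(\xi)|\leq B\eta^2/2.
\]
The real part yields $\phi'(\xi)^2-\phi'(\xi_0)^2\leq2B(\phi(\xi)-s)\leq B^2\eta^2$. The imaginary part then yields $\theta\leq|\eta|\phi'(\xi_0)+3B\eta^2/2$. This proves the bound for $|\eta|$ and shows that $\eta\neq0$ for $\theta>0$. The sign is fixed by continuity and $\Phi'(s)>0$.
\end{proof}

\section{Fundamental factors}\label{sec:factors}

For $q>0$ define
\[
a_i(u)=\Phi_i(u)-r_j\Phi_j(q-u),\qquad0<\Re u<q.
\]
From now on $q$ is so large that, whenever $r_j>0$, the increasing function $a_i$ has a zero $s_i\in(0,q)$. If $\e X_1(1),\e X_2(1)\leq0$, then every $q>0$ qualifies. We construct a factorization
\begin{equation}\label{eq:fact}
a_i(u)=P_i(u)Q_i(q-u)
\end{equation}
by distinguishing three cases.

\begin{enumerate}
\item If $r_j=0$, put $P_i=\Phi_i$ and $Q_i=1$.
\item If $r_j<0$, apply Lemma~\ref{lem:WH} to $g_1=\Phi_i(q/2+\cdot)$ and $g_2=|r_j|\Phi_j(q/2+\cdot)$. For $\Re z\geq0$ put $P_i(q/2+z)=k_1(z)$ and $Q_i(q/2+z)=k_2(z)$.
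\item If $r_j>0$, write $\kappa_1=\kappa_{i,s_i}$ and $\kappa_2=\kappa_{j,q-s_i}$. Since $a_i(s_i)=0$, we have
\[
a_i(s_i+z)=\frac z{\kappa_1(z)}+\frac{r_jz}{\kappa_2(-z)}=z\,\frac{r_j\kappa_1(z)+\kappa_2(-z)}{\kappa_1(z)\kappa_2(-z)},\qquad z\in\ii\R.
\]
Apply Lemma~\ref{lem:WH} to $g_1=r_j\kappa_1$ and $g_2=\kappa_2$. For $\Re z\geq0$ put
\[
P_i(s_i+z)=zk_1(z)/\kappa_1(z),\qquad Q_i(q-s_i+z)=k_2(z)/\kappa_2(z).
\]
\end{enumerate}
In the last two cases \eqref{eq:fact} holds on a vertical line. We use it to continue $P_i$ and $Q_i$ analytically to $\Re u>0$. Both functions are real on the real axis.

\begin{lemma}\label{lem:PQ}
The factors have the following properties.
\begin{itemize}
\item[(i)] They have no zeros, except that $P_i$ has a simple zero at $s_i$ if $r_j>0$.
\item[(ii)] For every $\delta>0$ they and their reciprocals grow at most polynomially as $|u|\to\infty$ in $\Re u\geq\delta$.
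\item[(iii)] For large real $u$ we have $c\leq P_i(u)\leq Cu$ and $0<Q_i(u)\leq C\Phi_j(u)$. If $r_j\geq0$, then also $P_i(u)\geq c\Phi_i(u)$ and $Q_i(u)\leq C$.
\item[(iv)] For $|\theta|\geq1$ we have $|P_i(q/2+\ii\theta)|\geq c$, and $|P_i(q/2+\ii\theta)|\geq c\sqrt{|\theta|}$ if $r_j\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $r_j\leq0$, then $\Re a_i(u)\geq\Phi_i(\Re u)>0$. If $r_j>0$, then Lemma~\ref{lem:Im} shows that $a_i$ has no non-real zeros, and that $|a_i(u)|\geq c\sqrt{|\Im u|}$ for $|\Im u|\geq1$ in closed substrips. Together with \eqref{eq:bern} this gives (i) and (ii). Part (iii) follows from the bound in Lemma~\ref{lem:WH} and from $z/\kappa_1(z)=\Phi_i(s_i+z)-\Phi_i(s_i)$.

Part (iv) follows from \eqref{eq:bern} if $r_j<0$, and from Lemma~\ref{lem:Im} if $r_j=0$. Let $r_j>0$. If $s_i\leq q/2$, use $|P_i(u)|\geq k_1(0)|\Im\Phi_i(u)|$. If $s_i>q/2$, use $P_i(u)=a_i(u)/Q_i(q-u)$ and the boundedness of $k_2/\kappa_2$ on $\Re z\geq0$. To see the latter, apply \eqref{eq:bern} to the denominator in \eqref{eq:kappa} to get $\kappa_2(|z|)\leq4|\kappa_2(z)|$. Hence $|k_2(z)|\leq C(1+\kappa_2(|z|))\leq C|\kappa_2(z)|$.
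\end{proof}

For a finite signed measure $\pi$ on $S$ and $0<\Re w<q$ define
\[
e_\pi(w)=\int_Se^{-\Phi_1(w)x_1-\Phi_2(q-w)x_2}\pi(\D x),\qquad K_\pi(w)=\frac{e_\pi(w)}{P_1(w)P_2(q-w)},
\]
and write $K_x$ when $\pi=\delta_x$. The only possible poles of $K_\pi$ are $s_1$ (if $r_2>0$) and $q-s_2$ (if $r_1>0$). They coincide only in the conservative case, which we exclude for the rest of this section.

Let $\cC$ be a simple smooth contour in the strip which runs upwards, agrees with the line $\Re w=q/2$ outside a bounded set, and has $s_1$ on its left and $q-s_2$ on its right. If $r_1,r_2\leq0$, we take the line itself. If $r_1,r_2>0$ and $r_1r_2>1$, then $q-s_2<s_1$, so $\cC$ has to be S-shaped. For $u$ to the right, respectively to the left, of $\cC$ put
\[
K_\pi^+(u)=\frac1{2\pi\ii}\int_\cC\frac{K_\pi(w)}{u-w}\D w,\qquad K_\pi^-(u)=\frac1{2\pi\ii}\int_\cC\frac{K_\pi(w)}{w-u}\D w,
\]
with symmetric limits at infinity.

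\begin{lemma}\label{lem:split}
Assume \eqref{eq:U}. Then $K_\pi^\pm$ are analytic and polynomially bounded on their sides of $\cC$, they are continuous up to $\cC$, and $K_\pi^++K_\pi^-=K_\pi$ on $\cC$. Moreover, $K_\pi^\pm(u)\to0$ as $u\to\pm\infty$ along the reals.
\end{lemma}

\begin{proof}
Let $r_1\vee r_2\geq0$. Then $K_\pi(w)=O(|w|^{-1/2})$ on $\cC$ by Lemma~\ref{lem:PQ}(iv). So the integrals converge absolutely and have the stated limits. Furthermore, $K_\pi$ is analytic and polynomially bounded in a neighbourhood of $\cC$ of fixed width. Pushing a piece of $\cC$ of bounded length away from $u$ gives the polynomial bounds, and the residue theorem gives the identity on $\cC$.

Let $r_1,r_2<0$, and let $Y_i$ be independent subordinators with exponents $\Phi_i(q/2+\cdot)-\Phi_i(q/2)$. Then $1/P_i(q/2+z)$ is a multiple of $\e e^{-zM_i}$, where $M_i$ is the supremum of $Y_i(t)-Y_j(|r_j|t)$ up to an exponential time. Hence $K_\pi(q/2+z)=\int e^{-zt}\mu(\D t)$ for $z\in\ii\R$, where $\mu$ is the convolution of a finite signed measure with the laws of $M_1$ and $-M_2$. If $\mu$ has no atom at $0$, then $K_\pi^\pm(q/2+z)=\int_{\pm t>0}e^{-zt}\mu(\D t)$ by Fourier inversion, and all claims follow. So it suffices to show that $M_1$ or $M_2$ has no atoms.

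By \eqref{eq:U} we may assume that $X_1$ has unbounded variation, so $Y_1$ has no drift and an infinite L\'evy measure. If $Y_2$ has a positive drift, then $Y_2(t)-Y_1(|r_1|t)$ enters $(0,\infty)$ at once. If not, we use Bertoin's test \cite{Ber}, \cite[Thm.~6.5]{Kyp}: a driftless process of bounded variation with infinite L\'evy measure $\Pi$ enters $(0,\infty)$ at once if and only if
\[
\int_0^1\frac{y\,\Pi(\D y)}{\int_0^y\Pi(-\infty,-v)\D v}=\infty.
\]
At least one of $Y_1-Y_2$ and $Y_2-Y_1$ enters $(0,\infty)$ at once, and the test is unaffected by running $Y_1$ or $Y_2$ at a different speed. Thus $\p(M_i=0)=0$ for some $i$, that is, $P_i$ is unbounded. The law of $M_i$ is then a multiple of the potential measure of a killed subordinator which is not a CPP, and such a measure has no atoms.
\end{proof}

\section{Law of the reflected process}\label{sec:main}

\begin{theorem}\label{thm:main}
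Let $X_1,X_2$ be independent spectrally-positive L\'evy processes and let $r_1,r_2\in\R$. For every initial distribution there is a solution in the sense of Definition~\ref{def}. If \eqref{eq:U} holds, then:
\begin{itemize}
\item[(i)] The law of a solution $W$ is determined by the law of $W(0)$, and $W$ is strong Markov.
\item[(ii)] Let $W^n$ be solutions corresponding to inputs $X^n$ of the same kind and to coefficients $r^n$. If $X^n(1)\Rightarrow X(1)$, $W^n(0)\Rightarrow W(0)$ and $r^n\to r$, then $W^n\Rightarrow W$ in the $J_1$ topology.
\end{itemize}
\end{theorem}

We write $\p_x$ for the law of the solution started at $x$. The proof of uniqueness identifies its resolvent.

\begin{theorem}\label{thm:formula}
Assume \eqref{eq:U} and exclude the conservative case. For $q$ as in Section~\ref{sec:factors}, $u_1,u_2>q$ and $\a_i=\Phi_i(u_i)$ we have
\begin{multline}\label{eq:formula}
\int_0^\infty e^{-qt}\,\e_xe^{-\a\cdot W(t)}\D t=\frac1{u_1+u_2-q}\Big((\a_1-r_2\a_2)\frac{P_2(u_2)}{Q_1(u_2)}K_x^-(q-u_2)\\
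+(\a_2-r_1\a_1)\frac{P_1(u_1)}{Q_2(u_1)}K_x^+(u_1)-e^{-\a\cdot x}\Big).
\end{multline}
\end{theorem}

The conservative case can be recovered from \eqref{eq:formula} as a limit, by Theorem~\ref{thm:main}(ii).

As a check, take $X_i(t)=-t$, $x=0$ and $r_1,r_2>0$, so that $W\equiv0$. We may use $P_i(u)=u-s_i$ and $Q_i=1+r_j$, where $s_i=r_jq/(1+r_j)$. Partial fractions give
\[
P_1(u)K_0^+(u)=P_2(u)K_0^-(q-u)=\frac1{q-s_1-s_2}=\frac{(1+r_1)(1+r_2)}{q(1-r_1r_2)}.
\]
The right side of \eqref{eq:formula} is then $((\a_1+\a_2)/q-1)/(\a_1+\a_2-q)=1/q$, as it should be, on either side of $r_1r_2=1$.

\section{Proof}\label{sec:proof}

The proof has four steps. In Subsection~\ref{sec:p1} we show that every solution satisfies a functional equation. In Subsection~\ref{sec:p2} we solve this equation and deduce uniqueness, provided that a certain entire function vanishes. That is verified in Subsection~\ref{sec:p3}. Existence and convergence are proved in Subsection~\ref{sec:p4}.

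\subsection{The functional equation}\label{sec:p1}

Fix a solution $W$ and let $G(\a)=\e\int_0^\infty e^{-qt-\a\cdot W(t)}\D t$.

\begin{prop}\label{prop:fe}
For $\Re\a_1,\Re\a_2>0$ we have
\begin{multline}\label{eq:fe}
(\phi_1(\a_1)+\phi_2(\a_2)-q)G(\a)+\e e^{-\a\cdot W(0)}\\
=(\a_1-r_2\a_2)F_1(\a_2)+(\a_2-r_1\a_1)F_2(\a_1)+\zeta\a_1.
\end{multline}
Here $\zeta$ is a constant, which is zero outside the conservative case. The functions $F_i(z)$ are analytic for $\Re z>0$ and are $O(1+|z|)$ on every half-plane $\Re z\geq\delta>0$. In case (a), $F_i(z)=\e\int_0^\infty e^{-qt-zW_j(t)}\D L_i(t)$. In case (b), $F_i(z)=o(z)$ as $z\to\infty$ along the reals.
\end{prop}

\begin{proof}
For $f\in C_b^2(S)$ put
\begin{gather*}
D_1f(y)=(\partial_1f-r_2\partial_2f)(0,y),\qquad D_2f(y)=(\partial_2f-r_1\partial_1f)(y,0),\\
\Lambda f=\e\int_0^\infty e^{-qt}(q-\A)f(W(t))\D t-\e f(W(0)).
\end{gather*}
Note that $|\Lambda f|\leq C\|f\|_{C^2}$. Define the measures $\nu_i(\D y)=\e\int e^{-qt}\1{W_j(t)\in\D y}\D L_i(t)$, where in case (b) the integral is over $O$ and so $\nu_i$ lives on $(0,\infty)$. It\^o's formula for $e^{-qt}f(W(t))$ gives
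\begin{equation}\label{eq:ito}
\Lambda f=\int D_1f\,\D\nu_1+\int D_2f\,\D\nu_2,
\end{equation}
provided that the two integrands are integrable or have a common constant sign.

In case (b) we claim \eqref{eq:ito} only for $f$ which is constant on some set $\{|x|\leq3\eps\}$. To justify it, cut the time axis at the successive passages of $|W|$ above $2\eps$ and below $\eps$. These times do not accumulate. On a piece running from level $2\eps$ to level $\eps$, the process $Z$ has finite variation and the usual formula applies. On the other pieces $f(W)$ is constant apart from a possible final jump, and the derivatives of $f$ vanish at $W(t-)$, so the formula holds there too. The martingale part consists of integrals with respect to the Gaussian part and the compensated jump measure of $X$. It is square-integrable because $f\in C_b^2$.

\emph{Case (a).} There is a vector $v$ with positive entries such that
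\begin{equation}\label{eq:v}
v\cdot R^1>0,\qquad v\cdot R^2>0.
\end{equation}
For instance, if $r_1\leq0$, take $v=(1+|r_2|,1)$. Using $f=e^{-\delta v\cdot x}$ in \eqref{eq:ito} we see that $\int e^{-\delta y}\nu_i(\D y)<\infty$ for all $\delta>0$. Then $f=e^{-\a\cdot x}$ gives \eqref{eq:fe}.

\emph{Case (b).} Let $\psi$ be a smooth function with values in $[0,1]$ and compact support, equal to $1$ near the origin, and put $\psi_\eps=\psi(\cdot/\eps)$. The functions $x_1x_2e^{-\delta|x|}(1-\psi_\eps(x))$, $\eps\le 1$, are bounded in $C^2$. Their boundary derivatives $D_i$ are nonnegative and tend to $ye^{-\delta y}$ as $\eps\to0$. Hence \eqref{eq:ito} and Fatou's lemma give
\begin{equation}\label{eq:moment}
\int ye^{-\delta y}\nu_i(\D y)<\infty,\qquad\delta>0.
\end{equation}

Now let $f\in C_b^2(S)$ satisfy $\nabla f(0)=0$ and $|D_if(y)|\leq Cye^{-\delta y}$. Put $h_\eps=(f-f(0))\psi_\eps$. These functions are bounded in $C^2$, and $|D_ih_\eps(y)|\leq Cy\1{y\leq C\eps}$. Since jumps are upwards, $\A h_\eps(x)\to0$ for $x\neq0$, whereas $\A h_\eps(0)\to\frac12\sum_i\sigma_i^2\partial_i^2f(0)$. Apply \eqref{eq:ito} to $f-h_\eps$ and let $\eps\to0$. By dominated convergence,
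\begin{equation}\label{eq:ito2}
\Lambda f=\sum_i\int D_if\,\D\nu_i-\frac m2\sum_i\sigma_i^2\partial_i^2f(0),\qquad m=\e\int_0^\infty e^{-qt}\1{W(t)=0}\D t.
\end{equation}
So far we have not used the requirement on the time spent at the origin. That requirement says that the last term of \eqref{eq:ito2} vanishes.

Take $f(x)=e^{-\a\cdot x}+(\a_1x_1+\a_2x_2)e^{-|x|}$. Then $\nabla f(0)=0$ and
\[
D_if(y)=-(\a_i-r_j\a_j)(e^{-\a_jy}-e^{-y})+(r_j-1)\a_jye^{-y}.
\]
So \eqref{eq:ito2} yields \eqref{eq:fe} with $F_i(z)=\int(e^{-zy}-e^{-y})\nu_i(\D y)$ and with some linear form in $(\a_1,\a_2)$ in place of $\zeta\a_1$. The stated growth of $F_i$ follows from \eqref{eq:moment} and dominated convergence. If $r_1r_2\neq1$, the linear form is a combination of $\a_1-r_2\a_2$ and $\a_2-r_1\a_1$, and we absorb it by adding constants to $F_1$ and $F_2$. If $r_1r_2=1$, we absorb all of it except a multiple of $\a_1$.
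\end{proof}

\subsection{Wiener--Hopf factorization}\label{sec:p2}

Let $\pi$ be the law of $W(0)$. Following \cite{BI}, we remove $G$ from \eqref{eq:fe} by substituting $\a_1=\Phi_1(w)$ and $\a_2=\Phi_2(q-w)$. For $0<\Re w<q$ this gives
\begin{equation}\label{eq:kernel}
e_\pi(w)=a_1(w)F_1(\Phi_2(q-w))+a_2(q-w)F_2(\Phi_1(w))+\zeta\Phi_1(w).
\end{equation}
The next result is stated for signed $\pi$ with a view to Section~\ref{sec:stable}.

\begin{prop}\label{prop:solve}
Assume \eqref{eq:U} and exclude the conservative case. Let $\pi$ be a finite signed measure. Let $F_1,F_2$ be analytic for $\Re z>0$, be $O(1+|z|)$ on every half-plane $\Re z\geq\delta>0$, and satisfy \eqref{eq:kernel} with $\zeta=0$. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $F_1$ and $F_2$ are nonnegative and bounded on $[1,\infty)$;
\item[(B)] $r_1,r_2>0$ and $F_i(z)=o(z)$ as $z\to\infty$ along the reals.
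\end{itemize}
Then the functions $H_i(u)=Q_i(u)F_i(\Phi_j(u))/P_j(u)$ are given by
\begin{equation}\label{eq:H}
H_1(u)=K_\pi^-(q-u),\qquad H_2(u)=K_\pi^+(u),\qquad u>q.
\end{equation}
\end{prop}

To begin the proof, divide \eqref{eq:kernel} by $P_1(w)P_2(q-w)$. By \eqref{eq:fact} the result is $K_\pi(w)=H_1(q-w)+H_2(w)$, and so by Lemma~\ref{lem:split}
\begin{equation}\label{eq:E}
H_2(w)-K_\pi^+(w)=K_\pi^-(w)-H_1(q-w),\qquad w\in\cC.
\end{equation}
The only possible pole of $H_2(w)$ is $s_1$, and that of $H_1(q-w)$ is $q-s_2$. By the choice of $\cC$, the left side of \eqref{eq:E} is analytic to the right of $\cC$, and the right side is analytic to the left of $\cC$. Both are continuous up to $\cC$, so together they form an entire function $E$. We show in Subsection~\ref{sec:p3} that $E=0$, which is \eqref{eq:H}.

Propositions~\ref{prop:fe} and~\ref{prop:solve} give Theorem~\ref{thm:formula}. They also show that, outside the conservative case, $\pi$ determines $G(\a)$ for all large $\a_1,\a_2$.

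The last statement is true in the conservative case as well. There $a_2(q-w)=-r_1a_1(w)$, and putting $w=s_1$ in \eqref{eq:kernel} gives $\zeta=e_\pi(s_1)/\Phi_1(s_1)$. Consider two solutions with the same $\pi$, and let $\Delta_i$ be the difference of their functions $F_i$. Then \eqref{eq:kernel} gives $\Delta_1(\Phi_2(q-w))=r_1\Delta_2(\Phi_1(w))$ in the strip. This defines an entire function which is $O(1+|w|)$, and $o(w)$ along the positive reals, so it is constant. Thus $\Delta_1=r_1\Delta_2$ is a constant, and it cancels in \eqref{eq:fe}.

Since $q$ can be any large number and $W$ is right-continuous, Laplace inversion shows that $\pi$ determines the law of $W(t)$ for every $t$. We pass to the law of the process by the standard argument of \cite[Thm.~4.4.2]{EK}, which rests on the following observation.
\begin{quote}
$(\ast)$ Let $\tau$ be a stopping time and let $\xi$ be a bounded $\mathcal F_\tau$-measurable probability density which vanishes on $\{\tau=\infty\}$. Under $\xi\cdot\p$ the process $W(\tau+\cdot)$ is a solution driven by $X(\tau+\cdot)-X(\tau)$.
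\end{quote}
Suppose that two solutions have the same joint law at times $t_1<\dots<t_n$. Use $(\ast)$ with $\tau=t_n$ and with $\xi$ proportional to $\prod_kf_k(W(t_k))$, where the $f_k$ are bounded and positive. The shifted solutions have the same initial law, hence the same law at time $t_{n+1}-t_n$. By induction all finite-dimensional distributions agree, which proves uniqueness in law.

\subsection{Bounds on the entire function}\label{sec:p3}

By Lemma~\ref{lem:PQ}(ii), Lemma~\ref{lem:split} and \eqref{eq:bern}, the function $E$ grows at most polynomially, so it is a polynomial. Moreover, as $u\to\infty$ along the reals,
\begin{equation}\label{eq:Elim}
E(u)=H_2(u)+o(1),\qquad E(q-u)=-H_1(u)+o(1).
\end{equation}

Under (B), Lemma~\ref{lem:PQ}(iii) gives $|H_2(u)|\leq C|F_2(\Phi_1(u))|/\Phi_1(u)\to0$. Hence $E=0$.

Under (A) we first show that $E$ is constant. If $r_1\geq0$, then $Q_2\leq C$ and $P_1\geq c$. If $r_2\geq0$, then $Q_2\leq C\Phi_1$ and $P_1\geq c\Phi_1$. In both cases $H_2(u)$ is bounded for large $u$. If $r_1,r_2<0$, then $H_2(u)\leq C\Phi_1(u)$ and $H_1(u)\leq C\Phi_2(u)$, and by \eqref{eq:U} one of these bounds is $o(u)$. So $E$ is constant by \eqref{eq:Elim}. Finally, $H_1(u)$ and $H_2(u)$ are nonnegative for large $u$, and so \eqref{eq:Elim} shows that this constant is both nonnegative and nonpositive. This completes the proof of Proposition~\ref{prop:solve}.\qed

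\subsection{Existence and convergence}\label{sec:p4}

Let $\osc(f,I)=\sup_{s,t\in I}|f(t)-f(s)|$. The next lemma plays the role of the oscillation inequality of \cite{BK,W98}. Its proof uses the observation, made also in \cite{AB}, that over a short interval the path either stays near the origin or meets only one axis.

\begin{lemma}\label{lem:osc}
Every solution satisfies $\osc(W,I)\leq C\osc(X,I)$ for all intervals $I=[s,t)$, where $C$ depends only on an upper bound for $\bar r=1+|r_1|+|r_2|$.
\end{lemma}

\begin{proof}
Take $\eta>\osc(X,I)$, and let $t_0$ be the first time in $I$ at which $W_1\vee W_2\geq(\bar r+1)\eta$. The jumps of $W$ in the interior of $I$ are at most $\eta$. So the oscillation of $W$ on $[s,t_0]$, or on $I$ if there is no such time, is at most $C\eta$. Suppose that $W_2(t_0)\geq(\bar r+1)\eta$; the other case is symmetric. As long as $W_2$ stays away from zero after $t_0$, the process $L_2$ is constant and $W_1$ is the one-dimensional reflection of $X_1$. Hence $L_1$ grows by at most $\eta$, $W_1$ moves by at most $2\eta$, and $W_2$ moves by at most $\bar r\eta$. In particular $W_2\geq\eta$, so these bounds persist until the end of $I$.
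\end{proof}

\begin{prop}\label{prop:tight}
In the setting of Theorem~\ref{thm:main}(ii), but without assuming \eqref{eq:U}, the sequence $W^n$ is tight and each of its limit points is a solution for $(X,r)$.
\end{prop}

\begin{proof}
We have $X^n\Rightarrow X$ in $J_1$, see \cite[Cor.~VII.3.6]{JS}. The processes $Z^n=W^n-X^n$ are continuous. By Lemma~\ref{lem:osc}, their modulus of continuity is at most a constant times the $J_1$ modulus of $X^n$. So $Z^n$ is tight for locally uniform convergence.

Suppose that $r$ falls under (a). If $r^n$ falls under (b) and $n$ is large, then $r_1^nr_2^n<1$, and by the uniqueness already proved we may take $W^n$ to be the classical solution of \eqref{eq:model}. Thus the $L^n_i$ are defined at all times. With $v$ as in \eqref{eq:v}, the increments of $L_i^n$ are bounded by a constant times those of $v\cdot Z^n$. So $L^n$ is tight too.

Pass to a subsequence and to a Skorokhod representation in which $X^n\to X$ in $J_1$, while $Z^n\to Z$ and, in case (a), $L^n\to L$ locally uniformly. Then $W^n\to W=X+Z$ in $J_1$. Independence of the increments of $X$ from the past of all these processes is preserved in the limit. So $X$ is a L\'evy process in the augmented filtration that they generate. If $W_i(t-)>0$, then $W_i^n$ is bounded away from zero in a fixed neighbourhood of $t$ for large $n$, and $L_i^n$ is constant there. The sets $\{t:W_i(t-)=0\}$ and $\{t:W_i(t)=0\}$ differ by a countable set. In case (a) it follows that $W$ is a solution.

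In case (b) take $t\in O$, say with $W_2(t-)>0$. Near $t$ and for large $n$ we have $\D L_2^n=0$, $\D L_1^n=\D Z_1^n\geq0$ and $\D Z_2^n=-r_2^n\D Z_1^n$. These relations pass to the limit. By the previous paragraph, $\D L_1:=\D Z_1$ is carried by $\{W_1=0\}$ near $t$. Hence $\D Z=R\,\D L$ on $O$, and so \eqref{eq:ito2} holds for $W$.

It remains to control the time spent at the origin. The function
\[
f(x)=\exp(-r_2x_1^2-2r_1r_2x_1x_2-r_1x_2^2)
\]
satisfies $\nabla f(0)=0$ and $D_1f=D_2f=0$. So \eqref{eq:ito2} gives $\Lambda f=m(r_2\sigma_1^2+r_1\sigma_2^2)$. For the corresponding function $f^n$ and the solution $W^n$, the same identity gives $\Lambda^nf^n=0$. Now $f^n\to f$ in $C_b^3(S)$, and the L\'evy triplets converge \cite[Thm.~VII.2.9]{JS}, so $\A^nf^n\to\A f$ uniformly on $S$. Therefore $\Lambda f=\lim\Lambda^nf^n=0$. If $X$ has a Gaussian part, this means that $m=0$.
\end{proof}

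Proposition~\ref{prop:tight} and uniqueness give Theorem~\ref{thm:main}(ii).

For existence, suppose first that $X_i(t)$ is a CPP minus $c_it$, with $c_i>0$. Between jumps let $W$ move with velocity $(-c_1,-c_2)$ in the interior. When $W_i=0<W_j$, let $L_i$ grow at rate $c_i$, so that $W_j$ has velocity $-(c_j+r_jc_i)$. At the origin proceed as follows.
\begin{itemize}
\item In case (b), stay until the next jump.
\item In case (a), if $c_j+r_jc_i\leq0$ for some $i$, let only this $L_i$ grow, at rate $c_i$.
\item In case (a), if both $c_j+r_jc_i$ are positive, then $r_1r_2<1$. Stay at the origin and let $L_i$ grow at rate $(c_i+r_ic_j)/(1-r_1r_2)$.
\end{itemize}
There are at most three linear pieces between consecutive jumps, so this defines a solution.

A general $X_i$ is a weak limit of such inputs. To see this, discard the compensated jumps smaller than $1/n$, and replace the Gaussian part by a compensated Poisson process with jumps of size $n^{-2}$ and variance $\sigma_i^2+1/n$. The resulting linear drift is negative for large $n$. Proposition~\ref{prop:tight} now gives existence.

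Finally, assume \eqref{eq:U} and let $\p_\pi$ be the law of the solution with initial law $\pi$. Finite mixtures of solutions are solutions, so the map $\pi\mapsto\p_\pi$ is affine. It is weakly continuous by (ii). Hence $\p_\pi=\int\p_x\,\pi(\D x)$, and $(\ast)$ becomes the strong Markov property. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Special cases}\label{sec:special}

\subsection{Coupled processors in heavy traffic}\label{sec:ht}

Let customers arrive at queue $i$ in a Poisson stream of rate $\lambda_i$, with i.i.d.\ service requirements distributed as $B_i$, independently for the two queues. In the $n$th system, server $i$ has speed $c_i^n$ while the other queue is busy, and speed $c_i^n+r_ic_j^n$ while it is empty. Here $r_1,r_2>0$ are arbitrary. Assume one of the following for both $i$:
\begin{itemize}
\item $0<\e B_i^2<\infty$. Then put $\gamma=2$ and $\omega_i=\lambda_i\e B_i^2/2$.
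\item $\p(B_i>y)\sim h_iy^{-\gamma}$ with $\gamma\in(1,2)$ and $h_i>0$. Then put $\omega_i=\lambda_ih_i|\Gamma(1-\gamma)|$.
\end{itemize}
Let $V^n$ be the vector of workloads, and suppose that
\[
n^{1-1/\gamma}(c_i^n-\lambda_i\e B_i)\to d_i\in\R,\qquad n^{-1/\gamma}V^n(0)\to x.
\]
The process $W^n(t)=n^{-1/\gamma}V^n(nt)$ is a solution in the sense of Definition~\ref{def}, and its input converges by the classical limit theorem for sums. Theorem~\ref{thm:main} therefore gives $W^n\Rightarrow W$, where $W$ is the solution started at $x$ with $\phi_i(\a)=d_i\a+\omega_i\a^\gamma$.

For $\gamma=2$, the It\^o formula used for \eqref{eq:ito} shows that $W$ solves the submartingale problem of \cite{VW,LLR}, so it is their reflected Brownian motion. For $\gamma<2$ and $r_1r_2>1$ the limit appears to be a new process.

\subsection{Stable input}\label{sec:stable}

Let $\phi_1(\a)=\phi_2(\a)=\a^\gamma$ with $\gamma\in(1,2]$. Multiplicative constants in $\phi_i$ can be removed by rescaling the coordinates, which changes $r_1$ and $r_2$. Put $T=\inf\{t\geq0:W(t)=0\}$.

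\begin{theorem}\label{thm:corner}
For $x\neq0$ we have
\[
\p_x(T<\infty)=\begin{cases}1,&r_1+r_2>2\cos(\pi/\gamma),\\0,&r_1+r_2\leq2\cos(\pi/\gamma).\end{cases}
\]
In the first case, unless the system is conservative, $\e_xe^{-qT}=N(x)/N(0)$ for all $q>0$, where $N(x)=\frac1{2\pi\ii}\int_\cC K_x(w)\D w$.
\end{theorem}

For $\gamma=2$ this is the criterion $r_1+r_2>0$ of \cite{VW}. For $\gamma<2$ the origin can be reached even though both directions of reflection point away from it.

\begin{proof}
Let $T_\eps=\inf\{t:|W(t)|\leq\eps\}$. Since $Z$ is continuous and $X$ is quasi-left-continuous, $T_\eps\uparrow T$ as $\eps\downarrow0$, and $W(T_\eps)\to0$ on $\{T<\infty\}$. In the conservative case, $W_1+r_1W_2$ has the same increments before $T$ as the oscillating process $X_1+r_1X_2$. So $T<\infty$ a.s., and we exclude this case from now on. Put
\[
\beta=1/\gamma,\qquad \rho_i=\frac1\pi\arg(e^{\ii\pi\beta}-r_j)\in(0,1),\qquad\chi=\rho_1+\rho_2-1.
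\]
The product $(e^{\ii\pi\beta}-r_1)(e^{\ii\pi\beta}-r_2)$ has argument $\pi(1+\chi)$ and imaginary part $\sin(\pi\beta)(2\cos(\pi\beta)-r_1-r_2)$. Hence $\chi>0$ if and only if $r_1+r_2>2\cos(\pi\beta)$.

\emph{Step 1: growth of the factors.} Since $\Phi_i(u)=u^\beta$, in the strip we have
\[
J(u):=\frac{a_i(u)}{|e^{\ii\pi\beta}-r_j|\,u^{\rho_i}(q-u)^{\beta-\rho_i}}=1+O(1/|u|).
\]
Fix a line $\Re u=s\in[q/2,q)$ which lies to the right of the zero of $a_i$, if there is one. For a suitable integer $n$, the function $J(u)((u-q)/u)^n$ has winding number zero on this line, so its logarithm is $O(1/|u|)$. Splitting the logarithm by Cauchy integrals gives $J(u)=(u/(u-q))^nJ^+(u)J^-(u)$. Here $J^+$ and $J^-$ are analytic and zero-free in the right and left half-planes respectively, and they tend to $1$ at infinity.

By \eqref{eq:fact} and Lemma~\ref{lem:PQ}, the function $P_i(u)/(u^{\rho_i+n}J^+(u))$ extends to a zero-free entire function of polynomial growth, so it is constant. It follows that $P_i(u)\sim C_iu^{\rho_i+n}$ as $|u|\to\infty$ in $\Re u\geq q/2$. The bounds $c\leq P_i(u)\leq Cu$ force $n=0$ and $C_i>0$. Thus
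\begin{equation}\label{eq:K0}
K_0(w)\sim Cw^{-\rho_1}(q-w)^{-\rho_2},\qquad|w|\to\infty,\ w\in\cC.
\end{equation}

\emph{Step 2: the case $\chi\leq0$.} Then $r_1+r_2\leq0$, so we are in case (a). For $\lambda>q$ put
\[
N_\lambda(x)=\lambda\big(K_x^+(q/2+\lambda)+K_x^-(q/2-\lambda)\big)=\frac1{\pi\ii}\int_\cC\frac{\lambda^2K_x(w)}{\lambda^2-(w-q/2)^2}\D w.
\]
By \eqref{eq:H} and Proposition~\ref{prop:fe}, for large $\lambda$ this is a positive combination, with coefficients not depending on $x$, of expected discounted integrals with respect to $\D L_1$ and $\D L_2$. Keeping only the part after $T$ and using $(\ast)$, we get
\[
N_\lambda(x)\geq N_\lambda(0)\,\e_xe^{-qT}.
\]
For $x\neq0$ we have $|K_x(w)|\leq Ce^{-c|w|^\beta}$ on $\cC$, so $N_\lambda(x)$ stays bounded as $\lambda\to\infty$. On the other hand, \eqref{eq:K0} gives
\[
\Re K_0(q/2+\ii\theta)\sim C\cos\big(\pi(\rho_1-\rho_2)/2\big)|\theta|^{-1-\chi},
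\]
which is positive and not integrable. Hence $N_\lambda(0)\to\infty$, and so $\e_xe^{-qT}=0$.

\emph{Step 3: the case $\chi>0$.} By \eqref{eq:K0}, $K_0$ is integrable along $\cC$, so $N$ is bounded and continuous on $S$. Let $\eps<|x|$. It\^o's formula for $e^{-qt-\a\cdot W(t)}$, stopped at $T_\eps$, gives \eqref{eq:kernel} with $\zeta=0$ and
\[
\pi=\delta_x-\e_x[e^{-qT_\eps};W(T_\eps)\in\cdot\,],\qquad F_i(z)=\e_x\int_0^{T_\eps}e^{-qt-zW_j(t)}\D L_i(t).
\]
In this integral $W_j\geq\eps$. So $F_i(z)$ is finite for $\Re z>0$, by the bounds on $\nu_i$ in Subsection~\ref{sec:p1}, and $F_i(z)\leq Ce^{-\eps z}$ for $z\geq1$. Proposition~\ref{prop:solve}(A) now shows that $uK_\pi^+(u)\to0$ as $u\to\infty$. By dominated convergence the same limit equals $\int N\,\D\pi$. Therefore $N(x)=\e_x[e^{-qT_\eps}N(W(T_\eps))]$, and letting $\eps\downarrow0$ we obtain
\begin{equation}\label{eq:N}
N(x)=N(0)\,\e_xe^{-qT}.
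\end{equation}

We check that $N$ is not identically zero. For $y>0$,
\[
\partial_y^2N(y,0)=\frac1{2\pi\ii}\int_\cC w^{2\beta}e^{-yw^\beta}K_0(w)\D w.
\]
Rescale $w$ by $y^{-\gamma}$ and use \eqref{eq:K0}, noting that $\chi<1\leq2\beta$. As $y\downarrow0$, the quantity $y^{2-\gamma\chi}\partial_y^2N(y,0)$ tends to a positive multiple of
\[
\Re\int_0^\infty(\ii\theta)^{2\beta-\rho_1}(-\ii\theta)^{-\rho_2}e^{-(\ii\theta)^\beta}\D\theta=\sin(\pi\rho_2)\int_0^\infty z^{2\beta-1-\chi}e^{-z^\beta}\D z>0,
\]
where we have rotated the path of integration. So $N(0)\neq0$ by \eqref{eq:N}, and the formula for $\e_xe^{-qT}$ follows.

By continuity of $N$, we have $\p_x(T<\infty)\to1$ as $x\to0$. The process $\eps W(\eps^{-\gamma}t)$ is a solution started at $\eps x$, so by uniqueness $\p_x(T<\infty)=\p_{\eps x}(T<\infty)$ for all $\eps>0$. Hence this probability equals $1$.
\end{proof}

\end{document}
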